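\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hC}{\mathbf C^\ast}
\newcommand{\hH}{H\!H^\ast}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Om}{\overline\Omega}
\newcommand{\Bn}{\overline B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\pp}[1]{\par\vspace{3mm}\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\square$\par}

\title{A short proof of Gerstenhaber duality\\ in Hochschild cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a locally conilpotent differential graded coalgebra. A theorem of F\'elix, Menichi and Thomas compares the Gerstenhaber algebras $\hH(\Om C;\Om C)$ and $\hH(C^\vee;C^\vee)$. We deduce it, over any commutative ring, from the Yoneda lemma and one transposition formula. We also correct a sign: the comparison map reverses the bracket, and preserves it once multiplied by $(-1)^n$ in degree $n$. An example shows that this correction is unavoidable.
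\end{abstract}

\pp{AMS Classification}: 16E40, 16E45, 16S37, 55P35.

\pp{Key words}: Hochschild cohomology, Gerstenhaber bracket, cobar construction, Koszul duality.

\section{Introduction}

The chains on a simply connected space give rise to two algebras: the cochains, by linear duality, and the chains on the loop space, by the cobar construction \cite{Ad}. F\'elix, Menichi and Thomas \cite{FMT}, motivated by string topology, showed that under a finiteness hypothesis these two algebras have the same Hochschild cohomology, as Gerstenhaber algebras. Their theorem is purely algebraic, and our purpose is to give it a short and self-contained proof.

Let $\bk$ be a commutative ring and $C=\bk\oplus\overline C$ a coaugmented differential graded (dg) coalgebra. We assume throughout that $C$ is {\it locally conilpotent}: each element of $\overline C$ is killed by some iterate of the reduced coproduct. We write $\Om C$ for the normalized cobar construction, $C^\vee$ for the dual algebra, and $\hC(R;M)$ for the Hochschild complex of a dg algebra $R$ with coefficients in a dg bimodule $M$. We call $C$ {\it one-sided} if
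$$\mbox{i) } C=C^{\geq 0}\qquad\mbox{or}\qquad\mbox{ii) }\overline C=\overline C_{\geq 2}.$$

\pp{Theorem 1.} {\it There is a homomorphism of dg algebras
$$\cD:\hC(\Om C;\Om C)\longrightarrow\hC(C^\vee;C^\vee)$$
such that
$$\cG:\hH(\Om C;\Om C)\longrightarrow\hH(C^\vee;C^\vee),\qquad x\mapsto(-1)^{|x|}H(\cD)(x),$$
is a homomorphism of Gerstenhaber algebras.

a) If $C$ is one-sided, and free of finite rank in each degree, then $H(\cD)$ and $\cG$ are isomorphisms.

b) Let $\bk$ be a field. Then $H(\cD)$ and $\cG$ are natural for quasi-isomorphisms of dg coalgebras. They are isomorphisms if $C$ is one-sided and $H(C)$ is finite dimensional in each degree.}

\vspace{3mm}
This is Theorem 1 of \cite{FMT}, with the same map $\cD$ and the same meaning of naturality (see 5.4). The hypotheses are weaker: $\bk$ is arbitrary, the first assertion needs no freeness, and b) does not require $H^0(C)=\bk$ in case i).

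One sign differs. In \cite{FMT} the map $H(\cD)$ itself is said to preserve the bracket. It does so only when one of the two sides is given the opposite bracket $-\{\,,\}$, and the factor $(-1)^{|x|}$ compensates for this. No other choice of $\cD$ removes the factor. In Section 6 we exhibit a coalgebra as in a) for which no homomorphism of dg algebras from the first complex to the second induces an isomorphism of Gerstenhaber algebras. That section is not used in the proof of Theorem 1.

The proof rests on the following form of the Yoneda lemma. ``Natural'' means compatible with the bimodule maps, of any degree, which commute with the differentials in the graded sense.

\pp{Theorem 2.} {\it Let $R$ be a dg algebra. Suppose given a decomposition into subcomplexes
$$\hC(R;M)=L(M)\oplus K(M),$$
natural in the dg bimodule $M$. If $L(R)$ contains the unit of $\hC(R;R)$, then every $K(M)$ is acyclic.}

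\vspace{3mm}
We apply it once to $\Om C$ and once to $C^\vee$. For suitable coefficients the two surviving summands are transposes of each other. Writing $\Bn$ for the normalized bar construction, we obtain, without any finiteness hypothesis:

\pp{Corollary.} {\it There is an isomorphism of algebras $\hH(C^\vee;C^\vee)\cong\hH(\Om C;(\Bn C^\vee)^\vee)$. It identifies $H(\cD)$ with the change of coefficients along a canonical map $\iota:\Om C\to(\Bn C^\vee)^\vee$.}

\vspace{3mm}
The proof in \cite{FMT} uses free models, semifree resolutions, the small resolution of a tensor algebra, two auxiliary dg algebras, the Hochschild complex of a coalgebra and, for b), models of finite type. Over a field, other treatments were given by Herscovich \cite{He} for Adams connected algebras and by Briggs and G\'elinas \cite{BG} for $A_\infty$-algebras. Keller \cite{Ke} compares the Hochschild complexes of $\Om C$ and of the coalgebra $C$ as $B_\infty$-algebras, using a theorem of Lowen and Van den Bergh. These later approaches take the acyclicity theorems of bar--cobar duality as input.

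None of this is needed here. Beyond the definitions, the proof uses the universal properties of the tensor algebra and coalgebra, the standard contraction of the bar resolution, and the K\"unneth formula over a field. Theorem 2 replaces the acyclicity and semifreeness arguments, as well as the normalization theorem. The bracket is handled by a single identity between cochains.

Several ingredients are borrowed. Twisted convolution algebras are used for Hochschild cohomology in \cite{Ne,He,BG}, and their transposition appears in \cite{He,BG}. The ideas of representing classes by elements and derivations of $\Om C$, and of transposing derivations into coderivations, come from \cite[Theorem 2 and Lemma 6.7]{FMT}. Theorem 2 is a relative of the classical comparison theorem for resolutions \cite[Chapter IX]{ML}. The simplification lies in seeing that it suffices.

\vspace{3mm}
The next sections are:

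\noindent 2) Sketch of the proof of Theorem 1.

\noindent 3) The Hochschild complex of a dg algebra.

\noindent 4) Proof of Theorem 2.

\noindent 5) Proof of Propositions A, B and C, and of naturality.

\noindent 6) The sign in Theorem 1.

\section{Sketch of the proof of Theorem 1}

\pp{2.1. Notation.} We use lower degrees, with $V^i=V_{-i}$ and $(sV)_i=V_{i-1}$, and follow the Koszul sign rule. Algebras have units, and counits are written $\varepsilon$. Composition of maps is denoted by juxtaposition. ``Homotopy equivalence'' always refers to the underlying complexes of $\bk$-modules.

The differential of a Hom complex is $\partial f=df-(-1)^{|f|}fd$. If $X$ is a dg coalgebra and $R$ a dg algebra, then $\Hom(X,R)$ is a dg algebra for $f\cup g=\mathrm{mult}\,(f\otimes g)\Delta$. In particular, so is $X^\vee=\Hom(X,\bk)$. A {\it twisting cochain} is a map $t:X\to R$ of degree $-1$ with $\partial t=t\cup t$. For a dg $R$-bimodule $M$, we denote by $\Hom^t(X,M)$ the module $\Hom(X,M)$ with differential
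$$\delta f=\partial f-t\cup f+(-1)^{|f|}f\cup t.$$
Then $\Hom^t(X,R)$ is a dg algebra. Composition with a dg coalgebra map $X'\to X$, or with a dg algebra map $R\to R'$, carries $t$ to a twisting cochain and is a homomorphism of the twisted algebras.

\pp{2.2.} The bar construction $BR$ is the tensor coalgebra on $sR$. Let $\pi:BR\to R$ send $[r]$ to $r$ and kill the words of other lengths. Every linear map $f:BR\to R$ equals $\pi\beta(f)$ for a unique coderivation $\beta(f)$, of degree $|f|+1$. This coderivation replaces, in all possible ways and with Koszul signs, one possibly empty subword $w$ by the letter $f(w)$. The differential of $BR$ is the coderivation which makes $\pi$ a twisting cochain.

From now on $A=\Om C=TV$, where $V=s^{-1}\overline C$. Define $\tau:C\to A$ by $\tau(1)=0$ and $\tau(c)=s^{-1}c$ for $c\in\overline C$. The differential of $A$ is the derivation which makes $\tau$ a twisting cochain.

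Let $t:C\to R$ be a twisting cochain with $t(1)=0$. The universal properties of the tensor algebra and coalgebra \cite{HMS} give a unique dg algebra map $A\to R$ carrying $\tau$ to $t$. Since $C$ is locally conilpotent, they also give a unique map of coaugmented dg coalgebras $C\to BR$ whose composite with $\pi$ is $t$. For $t=\tau$ we obtain
$$\sigma:C\to BA,\qquad\pi\sigma=\tau.$$

\pp{2.3.} The Hochschild complex is $\hC(R;M)=\Hom^\pi(BR,M)$. The Gerstenhaber structure of $\hH(R;R)$ \cite{Ge,St} is induced by $\cup$ and by
$$\{f,g\}=f\circ g-(-1)^{(|f|+1)(|g|+1)}g\circ f,\qquad\mbox{where } f\circ g=f\beta(g).$$
These are the conventions of \cite{FMT}.

\pp{2.4. The map $\cD$.} For dg coalgebras $X$ and $Y$, transposition
$$\Hom(X,Y^\vee)\longrightarrow\Hom(Y,X^\vee),\qquad q^\dagger(y)(x)=(-1)^{|x||y|}q(x)(y),$$
is an isomorphism of dg algebras, since both sides are the dual algebra of $X\otimes Y\cong Y\otimes X$. We have $q^{\dagger\dagger}=q$. For a linear map $v:X'\to X$, put $v^\vee(\xi)=(-1)^{|v||\xi|}\xi v$. Then
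\begin{equation}\label{tr}
(qv)^\dagger=(-1)^{|q||v|}\,v^\vee q^\dagger ,
\end{equation}
because both sides take the value $(-1)^{|x||y|}q(vx)(y)$ on $y\in Y$ and $x\in X'$.

Write $E=C^\vee=\bk 1_E\oplus\overline E$, where $\overline E=\{e\mid e(1)=0\}\cong\overline C^\vee$. The words with letters in $\overline E$ span a dg subcoalgebra $\Bn E\subset BE$. We put $\widehat A=(\Bn E)^\vee$. Let $\kappa:BE\to\Bn E$ be the projection which kills the words containing $1_E$. It is a map of graded coalgebras. For a linear map $p$ defined on $\Bn E$, let $jp=p\kappa$ be its extension by zero.

The transpose of $\pi:\Bn E\to E$ is a twisting cochain $\pi^\dagger:C\to\widehat A$ which vanishes on $1$. By 2.2 it defines a dg algebra map
$$\iota:A\to\widehat A,\qquad\iota\tau=\pi^\dagger.$$
For $f\in\hC(A;A)$ we set
$$\cD f=j\big((\iota f\sigma)^\dagger\big).$$

\pp{2.5. Intermediate results.} Call a cochain of $\hC(A;M)$ {\it special} if it has the form $m\varepsilon+\theta\pi$, where $m\in M$ and $\theta:A\to M$ is a derivation.

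\pp{Proposition A.} {\it 1) For every dg $A$-bimodule $M$, the map
$$\sigma^\ast:\hC(A;M)\to\Hom^\tau(C,M),\qquad f\mapsto f\sigma,$$
is a quasi-isomorphism, and every class of $\hH(A;M)$ contains a special cocycle.

2) The map $j:\Hom^\pi(\Bn E,E)\to\hC(E;E)$ is a quasi-isomorphism of dg algebras.}

\pp{Proposition B.} {\it If $f,g\in\hC(A;A)$ and $f$ is special, then}
$$\cD(f\circ g)=(-1)^{(|f|+1)(|g|+1)}\,\cD g\circ\cD f.$$

\pp{Proposition C.} {\it Let $C$ be one-sided. Suppose that $C$ is free of finite rank in each degree, or that $\bk$ is a field and $H(C)$ is finite dimensional in each degree. Then $\iota$ is a homotopy equivalence.}

\pp{2.6. Deduction of Theorem 1 and of the Corollary.} By definition $\cD$ is the composite
$$\hC(A;A)\xrightarrow{\ \iota_\ast\ }\hC(A;\widehat A)\xrightarrow[\simeq]{\ \sigma^\ast\ }\Hom^{\iota\tau}(C,\widehat A)\xrightarrow[\cong]{\ \dagger\ }\Hom^\pi(\Bn E,E)\xrightarrow[\simeq]{\ j\ }\hC(E;E).$$
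The four arrows are homomorphisms of dg algebras. By Proposition A the last three are quasi-isomorphisms, which proves the Corollary.

If $f$ and $g$ are special, two applications of Proposition B give $\cD\{f,g\}=-\{\cD f,\cD g\}$. Every class contains a special cocycle, so $H(\cD)$ reverses the sign of the bracket. The algebra automorphism $x\mapsto(-1)^{|x|}x$ reverses it too, because the bracket has degree $1$. Hence $\cG$ is a homomorphism of Gerstenhaber algebras.

Under the hypotheses of a) or b), Proposition C and 3.2 show that $\iota_\ast$ is a quasi-isomorphism, and therefore so is $\cD$. Naturality is checked in 5.4.

\section{The Hochschild complex of a dg algebra}

We consider complexes of the form $X=\prod_{n\geq0}X(n)$ with differential $(dx)_n=d_0x_n+d_1x_{n-1}$. The product is taken degree by degree.

\pp{Lemma 3.1.} {\it Let $F=\prod F_n$ be a chain map between two such complexes. If each $F_n$ is a quasi-isomorphism for $d_0$, then $F$ is a quasi-isomorphism.}

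\pp{Proof.} The cone of $F$ has the same form, with $d_0$-acyclic factors. Given a cycle $x$ of the cone, put $y_n=0$ for $n<0$ and solve $d_0y_n=x_n-d_1y_{n-1}$ successively. This is possible because
$$d_0(x_n-d_1y_{n-1})=d_0x_n+d_1(x_{n-1}-d_1y_{n-2})=0.$$
Then $x=dy$.\eop

\pp{3.2.} The complex $\hC(R;M)$ has this form, its factors being the ordinary Hom complexes $\Hom((sR)^{\otimes n},M)$. Tensor products and Hom preserve homotopy equivalences. So a map of dg bimodules $M\to M'$, or of dg algebras $R'\to R$, which is a homotopy equivalence induces a quasi-isomorphism of Hochschild complexes.

\pp{3.3. The universal cocycle.} A bimodule map $F$ of any degree satisfies $F(rmr')=(-1)^{|F||r|}rF(m)r'$. Hence, for every cochain $f$,
$$\delta(Ff)=(\partial F)f+(-1)^{|F|}F\delta f.$$
Let $P=R\otimes BR\otimes R$ be the two-sided bar construction. Its differential is determined by the Leibniz rule and by the condition that
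$$u\in\hC(R;P),\qquad u(w)=1\otimes w\otimes1,$$
be a cocycle. Every $f\in\hC(R;M)$ equals $Fu$ for a unique bimodule map $F:P\to M$, and $\delta f=0$ if and only if $\partial F=0$.

The unit of $\hC(R;R)$ is $\mu u$, where $\mu:P\to R$ is the augmentation $r\otimes w\otimes r'\mapsto\varepsilon(w)rr'$. The map $\mu$ is a homotopy equivalence. A homotopy inverse is $r\mapsto1[\,]r$, with the standard homotopy
$$r[r_1|\cdots|r_n]r'\mapsto1[r|r_1|\cdots|r_n]r'.$$

\pp{3.4. Naturality.} Let $\bk$ be a field and $\psi:R\to S$ a quasi-isomorphism of dg algebras. By 3.2 the maps
$$\hC(R;R)\xrightarrow{\ \psi_\ast\ }\hC(R;S)\xleftarrow{\ \psi^\ast\ }\hC(S;S)$$
are quasi-isomorphisms of dg algebras. We put $\hH(\psi)=H(\psi^\ast)^{-1}H(\psi_\ast)$. This is functorial in $\psi$, since composition on the left commutes with composition on the right.

\pp{Remark.} The map $\hH(\psi)$ also preserves brackets. We do not use this, but here is a short form of the argument of \cite[3.4]{FMT}. If $\psi$ is surjective (resp.\ injective), then $\psi_\ast$ (resp.\ $\psi^\ast$) is a surjective quasi-isomorphism, hence surjective on cocycles. Corresponding classes then have representatives with $\psi f=g\,B\psi$, that is, $B\psi\,\beta(f)=\beta(g)\,B\psi$. This relation is stable under commutators. In general, let $Z=R\otimes\bk[e]/(e^2)$, with $|e|=1$ and $de=1$. This algebra is acyclic, so $R\to S\times Z\to S$ factors $\psi$ into an injective and a surjective quasi-isomorphism.

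\section{Proof of Theorem 2}

Decompose the universal cocycle as $u=u'+u''$, with cocycles $u'\in L(P)$ and $u''\in K(P)$. By naturality, $\mu u''$ is the component in $K(R)$ of the unit $\mu u$. Thus $\mu u''=0$. By 3.2 and 3.3, composition with $\mu$ is a quasi-isomorphism $\hC(R;P)\to\hC(R;R)$. Therefore $u''=\delta z$ for some $z$.

Now let $f\in K(M)$ be a cocycle, and write $f=Fu$ with $\partial F=0$. Taking components in $K(M)$ gives
$$f=Fu''=(-1)^{|F|}\delta(Fz).$$
So $f$ is a coboundary in $\hC(R;M)$, and hence in its direct summand $K(M)$.\eop

\section{Proof of Propositions A, B and C, and of naturality}

\pp{5.1. Proof of Proposition A.} 1) Let $L(M)$ be the module of special cochains and let $K(M)=\ker\sigma^\ast$. The module $L(M)$ is a subcomplex, because
$$\delta(m\varepsilon)=(dm)\varepsilon+(-1)^{|m|}\ad_m\,\pi,\qquad\delta(\theta\pi)=(\partial\theta)\pi,$$
where $\ad_m(a)=ma-(-1)^{|m||a|}am$. The first formula is the definition of $\delta$. The second follows from $\partial\pi=\pi\cup\pi$ and the Leibniz rule $\theta(\pi\cup\pi)=\theta\pi\cup\pi+(-1)^{|\theta|}\pi\cup\theta\pi$.

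We have $\sigma^\ast(m\varepsilon+\theta\pi)=m\varepsilon+\theta\tau$, and every linear map $V\to M$ extends uniquely to a derivation of $A=TV$. So $\sigma^\ast$ maps $L(M)$ bijectively onto $\Hom^\tau(C,M)$. It follows that $\hC(A;M)=L(M)\oplus K(M)$. Both summands are preserved by composition with bimodule maps, and the unit $1\varepsilon$ is special. By Theorem 2, $K(M)$ is acyclic, which gives both assertions.

2) For a dg $E$-bimodule $M$, let $L(M)\subset\hC(E;M)$ consist of the cochains which vanish on the words containing $1_E$. This is a subcomplex. Indeed, for $f\in L(M)$ and such a word $w$, the only terms of $(\delta f)(w)$ which can be nonzero are the two where a given letter $1_E$ is multiplied to its left or to its right, and these cancel.

Let $K(M)$ be the kernel of the restriction $\hC(E;M)\to\Hom^\pi(\Bn E,M)$. This chain map is bijective on $L(M)$, with inverse $j$. So again we have a natural decomposition with the unit in $L(E)$, and Theorem 2 shows that $j$ is a quasi-isomorphism. For $M=E$ it is multiplicative, because $\kappa$ is a map of coalgebras.\eop

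\pp{5.2. Proof of Proposition B.} Write $f=a\varepsilon+\theta\pi$ and $n=|\theta|=|f|+1$. Since $\varepsilon\beta(g)=0$ and $\pi\beta(g)=g$, we have $f\circ g=\theta g$.

Write $\cD f=jp$ and $\cD g=jq$, so that
$$p^\dagger=\iota(a)\varepsilon+\iota\theta\tau,\qquad q^\dagger=\iota g\sigma.$$
The two summands of $p^\dagger$ are the transposes of the components of $p$ in $\bk1_E$ and in $\overline E$. Let $v$ be the coderivation of $\Bn E$, of degree $n$, such that $\pi v$ is the second component. The description of coderivations in 2.2 gives $\kappa\beta(jp)=v\kappa$. Hence $\cD g\circ\cD f=j(qv)$.

Formula (\ref{tr}), applied to $\pi v$, gives
$$\iota\theta\tau=(\pi v)^\dagger=(-1)^nv^\vee\pi^\dagger=(-1)^nv^\vee\iota\tau.$$
The transpose $v^\vee$ of a coderivation is a derivation of $\widehat A$. Thus $\iota\theta$ and $(-1)^nv^\vee\iota$ are derivations from $A$ to the $A$-bimodule $\widehat A$. They agree on the generators, so they are equal. Formula (\ref{tr}), applied to $qv$, now gives
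$$(qv)^\dagger=(-1)^{n|g|}v^\vee\iota g\sigma=(-1)^{n(|g|+1)}\iota\theta g\sigma=(-1)^{n(|g|+1)}\iota(f\circ g)\sigma.$$
It remains to transpose and apply $j$.\eop

\pp{5.3. Proof of Proposition C.} Since $C$ is one-sided, $V$ lies in degrees $\leq-1$ or in degrees $\geq1$. So only finitely many $V^{\otimes n}$ contribute to each degree of $A$. With $W=s\overline E$ we get
$$A=\prod_{n\geq0}V^{\otimes n},\qquad\widehat A=\prod_{n\geq0}(W^{\otimes n})^\vee,$$
and both complexes have the form required in Lemma 3.1.

By definition, $\iota$ restricts to a map $V\to W^\vee$ which is, up to suspension and signs, the evaluation $\overline C\to\overline C^{\vee\vee}$. Being multiplicative, $\iota$ is the product of the canonical maps
$$\iota_n:V^{\otimes n}\to(W^\vee)^{\otimes n}\to(W^{\otimes n})^\vee.$$
In the first case, $V$ and $W$ are finitely generated projective in each degree and bounded on one side. So each $\iota_n$ is bijective, and so is $\iota$.

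In the second case, homology commutes with duals and tensor products, and the same argument applied to $H(V)$ shows that each $H(\iota_n)$ is bijective. By Lemma 3.1, $\iota$ is a quasi-isomorphism. Over a field it is therefore a homotopy equivalence.\eop

\pp{5.4. Naturality.} Let $\varphi:C\to C'$ be any map of coaugmented locally conilpotent dg coalgebras. We mark with a prime the objects attached to $C'$. Put $\omega=\Om\varphi:A\to A'$ and $\psi=\varphi^\vee:E'\to E$. Then
$$(B\omega)\,\sigma=\sigma'\varphi,\qquad\iota'\omega=(\Bn\psi)^\vee\iota.$$
This follows from the uniqueness in 2.2: both sides of the first equality correspond to the twisting cochain $\tau'\varphi$, and both sides of the second to $(\psi\pi')^\dagger$. Together with (\ref{tr}), these equalities say that the diagram of complexes
$$
\begin{array}{ccccc}
\hC(A;A)&\xrightarrow{\ \omega_\ast\ }&\hC(A;A')&\xleftarrow{\ \omega^\ast\ }&\hC(A';A')\\[1mm]
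{\scriptstyle\cD}\big\downarrow&&\big\downarrow&&\big\downarrow{\scriptstyle\cD'}\\[1mm]
\hC(E;E)&\xrightarrow{\ \psi^\ast\ }&\hC(E';E)&\xleftarrow{\ \psi_\ast\ }&\hC(E';E')
\end{array}
$$
commutes. The middle arrow is $f\mapsto j'((\iota'f\sigma)^\dagger)$, which is a chain map for the same reasons as $\cD$.

Suppose that $\bk$ is a field and $\varphi$ is a quasi-isomorphism. Then so is $\psi$. If $C$ and $C'$ are one-sided, which is the setting of \cite[2.6]{FMT}, then $\omega$ is also a quasi-isomorphism, by the K\"unneth formula and Lemma 3.1. Whenever $\omega$ is a quasi-isomorphism, the diagram gives
$$H(\cD)=\hH(\psi)\,H(\cD')\,\hH(\omega),$$
and the same formula follows for $\cG$. This completes the proof of Theorem 1.\eop

\section{The sign in Theorem 1}

\pp{6.1.} The sign is already visible for $C=H_\ast(S^3)$. Here $A=\bk[x]$ with $|x|=2$, and $E$ is the exterior algebra on one generator $\xi$. For the cocycles $f=(x\partial_x)\pi$ and $g=x\varepsilon$ we have $\{f,g\}=g$. On the other side, $\cD f=(\xi\partial_\xi)\pi$ and $\cD g=\pm\partial_\xi\pi$, so $\{\cD f,\cD g\}=-\cD g$. In \cite{FMT} the sign is lost in the square (4.4), whose two composites, with the definitions 4.1 and (4.6) given there, are opposite.

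\pp{Proposition 6.2.} {\it Let $\bk=\Z$. Let $C$ have basis $1,c_9,c_{13},c_{22}$, indexed by degree, with $d=0$, with $c_9$ and $c_{13}$ primitive, and with
$$\overline\Delta c_{22}=4\,c_{13}\otimes c_9-c_9\otimes c_{13}.$$
No homomorphism of dg algebras $\Phi:\hC(A;A)\to\hC(E;E)$ induces an isomorphism of Gerstenhaber algebras.}

\pp{Proof.} We find a bracket of order $3$ which equals a Massey product.

{\it A small model.} We have $A=T(x,y,z)$, with generators of degrees $8$, $12$, $21$ and $dz=xy-4yx$. Read $z$ as $xy$, and filter the words by the number of pairs formed by an $x$ and a $y$ to its right. In the associated graded complex $dz=xy$. There the words with a given reading span a tensor product of acyclic complexes $\Z z\to\Z xy$, one for each occurrence of $xy$ in the reading. Hence $H(A)$ has basis $y^jx^i$, and the projection
$$\rho:A\to Q=\Z\langle x,y\rangle/(xy-4yx),\qquad\rho(z)=0,$$
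is a quasi-isomorphism. It is a homotopy equivalence, since both complexes are free and bounded below. Put $t=\rho\tau$ and $X=\Hom^t(C,Q)$. By 3.2 and Proposition A, $f\mapsto\rho f\sigma$ is a quasi-isomorphism of dg algebras $\hC(A;A)\to X$.

{\it Three classes.} The algebra $Q$ lies in degrees divisible by $4$. It follows that $X_{|r|}=\Z\,r\varepsilon$ for $r=x$, $y$, $yx$. Since $Q/3Q$ is commutative, $\lambda_r=\frac13\ad_r$ is a derivation of $Q$, and $\delta(r\varepsilon)=3\lambda_rt\neq0$. As $X$ is torsion free, we deduce that $H_8(X)=H_{12}(X)=0$, and that the subgroup of $H_{|r|-1}(X)$ killed by $3$ has order $3$ and is generated by $\alpha_r=[\lambda_rt]$.

{\it The Massey product.} In a dg ring with $H_8=H_{12}=0$, let $[a]\in H_7$ and $[b]\in H_{11}$ be killed by $3$. Choose $a'$ and $b'$ with $\delta a'=3a$ and $\delta b'=3b$. The Massey product $\langle[b],3,[a]\rangle=[ba'+b'a]$ has no indeterminacy, is biadditive, and is preserved by homomorphisms between such dg rings. In $X$, taking $a'=x\varepsilon$ and $b'=y\varepsilon$, we find
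$$\langle\alpha_y,3,\alpha_x\rangle=\big[\tfrac13\delta(yx\,\varepsilon)\big]=\alpha_{yx}.$$

{\it The bracket.} Since $A_7=A_{11}=0$, Proposition A represents $\alpha_x$ and $\alpha_y$ by cocycles $\theta\pi$ and $\theta'\pi$, where $\theta$ and $\theta'$ are derivations of even degree commuting with $d$. They preserve the ideal $(z,dz)$, because $Q$ vanishes in odd degrees, and so they induce derivations of $Q$. By the description of the coboundaries above, these are multiples of $\lambda_x$ and $\lambda_y$ by integers congruent to $1$ modulo $3$. Now $\{\theta\pi,\theta'\pi\}=[\theta,\theta']\pi$ and $[\lambda_x,\lambda_y]=\frac19\ad_{3yx}=\lambda_{yx}$. Hence
$$\{\alpha_x,\alpha_y\}=\alpha_{yx}.$$

{\it Conclusion.} By Theorem 1 a), $h=H(\cD)^{-1}H(\Phi)$ is defined. It satisfies $h\alpha_x=m\alpha_x$ and $h\alpha_y=n\alpha_y$ for some integers $m$ and $n$. It preserves the Massey product, so $h\alpha_{yx}=mn\,\alpha_{yx}$. Thus $h\{\alpha_x,\alpha_y\}=\{h\alpha_x,h\alpha_y\}$. Applying $H(\cD)$, which reverses the bracket, we get
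$$H(\Phi)\{\alpha_x,\alpha_y\}=-\{H(\Phi)\alpha_x,H(\Phi)\alpha_y\}.$$
If $H(\Phi)$ is injective, the left side has order $3$ and so differs from its negative. Hence $H(\Phi)$ does not preserve the bracket.\eop

\begin{thebibliography}{99}

\bibitem{Ad} J. F. Adams, {\it On the cobar construction}, Proc. Nat. Acad. Sci. U.S.A. 42 (1956), 409--412.

\bibitem{BG} B. Briggs and V. G\'elinas, {\it The $A_\infty$-centre of the Yoneda algebra and the characteristic action of Hochschild cohomology on the derived category}, arXiv:1702.00721.

\bibitem{FMT} Y. F\'elix, L. Menichi and J.-C. Thomas, {\it Duality in Gerstenhaber algebras}, arXiv:math/0211229. Published as {\it Gerstenhaber duality in Hochschild cohomology}, J. Pure Appl. Algebra 199 (2005), 43--59. All numbers and comments above refer to the arXiv version.

\bibitem{Ge} M. Gerstenhaber, {\it The cohomology structure of an associative ring}, Ann. of Math. 78 (1963), 267--288.

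\bibitem{He} E. Herscovich, {\it Hochschild (co)homology and Koszul duality}, arXiv:1405.2247.

\bibitem{HMS} D. Husemoller, J. C. Moore and J. Stasheff, {\it Differential homological algebra and homogeneous spaces}, J. Pure Appl. Algebra 5 (1974), 113--185.

\bibitem{Ke} B. Keller, {\it A remark on Hochschild cohomology and Koszul duality}, arXiv:1911.00965.

\bibitem{ML} S. Mac Lane, {\it Homology}, Springer, 1963.

\bibitem{Ne} C. Negron, {\it The cup product on Hochschild cohomology via twisting cochains and applications to Koszul rings}, arXiv:1304.0527.

\bibitem{St} J. Stasheff, {\it The intrinsic bracket on the deformation complex of an associative algebra}, J. Pure Appl. Algebra 89 (1993), 231--235.

\end{thebibliography}

\end{document}
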